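\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Real}{\mathrm{Re}\,}
\begin{document}
\title{Sharp convergence criteria for the cluster cumulant formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kubo's cluster cumulant series is shown to converge, uniformly in the volume,
under either of two conditions, each with the best possible constant. The
first applies to any classical or quantum Hamiltonian. It asks that the empty
and the physical state be at hyperbolic distance at most $\ln2$ in a domain
free of zeros of the partition function. At any larger finite distance the
series can still be resummed, with exponentially small error. The second
applies to pair potentials, and asks that the Mayer bonds, weighted by
occupation probabilities, sum to at most $1/e$. For the hard-core gas,
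convergence is obtained where the power series in both the activity and the
probability diverge. For free fermions the threshold is found in terms of the
band edges.
\end{abstract}

\section{Introduction}

The cluster cumulant formula of Kubo~\cite{Kubo} builds the grand potential
from the partition functions of small subsystems, by inclusion and exclusion.
Sunko~\cite{Sunko} derived it as a binomial transform, rewrote it in terms of
occupation probabilities, and argued that these control its convergence. The
identity is exact, but the argument for convergence is heuristic. The same
inversion underlies the finite-cluster method~\cite{Sykes}, numerical
linked-cluster expansions~\cite{Rigol}, and recent work on tensor
networks~\cite{Midha}.

Outside one dimension, the convergence proofs known to me obtain Kubo's series
by regrouping an absolutely convergent Mayer or polymer series, in the manner
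of Koteck\'y and Preiss~\cite{KP}. They inherit the limits of that series. The
Mayer series is stopped by zeros at negative activity~$z$
\cite{Shearer,SS,FP}. Polymer series in the probability $p=z/(1+z)$ reach
further~\cite{PS,NF}, the most recent criterion being
Neumann's~\cite{Neumann}, but they are stopped by the same zeros, seen in the
$p$-plane. Each term of Kubo's series contains all orders in $z$, so it need
not stop there.

This article estimates Kubo's series directly. Section~2 gives a criterion in
terms of the zeros of the partition function, which assumes neither locality
nor weak coupling. Section~3 gives a criterion in terms of the probabilities.
For homogeneous repulsive gases at positive activity it strictly improves that
of~\cite{Neumann}; for weak bonds and arbitrary activity, the constant rises
from $0.145$ to $1/e=0.368$. The constants in both criteria are proved
optimal. Section~4 contains examples. For hard-core gases of coordination
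three, for instance, convergence is extended to $z=0.27$, while the two power
series can diverge above $0.148$ and $0.211$.

Several tools are borrowed. Replacing a complex weight by a positive one in
the complex plane is an idea from work on the sign
problem~\cite{Salcedo,Weingarten}. The use of zero-free domains to resum a
series is familiar from Barvinok's method~\cite{Barvinok}. The recursion in
section~3 is that of Scott and Sokal~\cite{SS} and Weitz~\cite{Weitz}, and the
form of the attractive bonds follows~\cite{PY}. The main text treats states
that hold at most one particle, and bosons are left to the Appendix.

\section{The Kubo formula and the zeros}

\subsection{The dilution parameter}

Let $\LL$ be a set of $L$ single-particle states. For $B\subseteq\LL$, let
$U_B=\langle B|e^{-\beta H}|B\rangle\ge0$, with $U_\emptyset=1$. Put
$z=e^{\beta\mu}$ and
\begin{equation}
Z_A=\sum_{B\subseteq A}z^{|B|}U_B,\qquad
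\psi(S)=\sum_{A\subseteq S}(-1)^{|S|-|A|}\ln Z_A .
\end{equation}
Inversion gives $\ln Z_A=\sum_{S\subseteq A}\psi(S)$. Kubo's formula is the
case $A=\LL$:
\begin{equation}
\Psi\equiv\ln Z_\LL=\sum_{m\ge1}\Psi(m),\qquad
\Psi(m)=\sum_{|S|=m}\psi(S).
\label{kubo}
\end{equation}
The sum is finite for finite $L$. Convergence will always mean that its tail,
divided by $L$, is small uniformly in $L$.

Write $t^S=\prod_{i\in S}t_i$, and similarly for other products. Then
\begin{equation}
\sum_S\psi(S)\,t^S=\sum_A t^A(1-t)^{\LL\setminus A}\ln Z_A ,
\label{dil}
\end{equation}
because both sides are affine in each $t_i$ and agree on $\{0,1\}^L$. When all
$t_i$ equal $t$, this becomes
\begin{equation}
F(t)=\sum_{m\ge1}\Psi(m)\,t^m .
\end{equation}
Thus $F(t)$ is the quenched average of $\ln Z$ when each state is kept with
probability $t$, as is familiar from series for dilute systems. Kubo's formula
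is its Taylor series, evaluated at $t=1$.

Dividing $Z_A$ by $c^A$, for any positive numbers $c_i$, changes only the
terms with $|S|=1$. This is Sunko's general transformation. Define
\begin{equation}
P(x)=\sum_A \frac{Z_A}{c^A}\,x^A(1-x)^{\LL\setminus A},
\end{equation}
which is affine in each $x_i$ and positive on $[0,1]^L$. For $c_i=1$ it is the
partition function with activities $zx_i$. For $c_i=1+zU_i$ it is Sunko's
probability form, with $p_i=zU_i/(1+zU_i)$ replaced by $p_ix_i$.

\subsection{Convergence}

Let $D\ne\mathbb{C}$ be a simply connected domain containing $[0,1]$. Let
$\varphi$ map the unit disc conformally onto $D$, with $\varphi(0)=0$ and
$\varphi(r)=1$, where $0<r<1$. Put
\begin{equation}
d=\ln\frac{1+r}{1-r},\qquad \kappa=e^d-1=\frac{2r}{1-r},\qquad
E=\{t:\ |t|+|1-t|\le1/r\}.
\end{equation}
Here $d$ is the hyperbolic distance from $0$ to $1$ in $D$, and $E$ is an
ellipse with foci $0$ and $1$.

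\begin{proposition}
Suppose that, for some choice of the $c_i$, $P$ has no zeros in $D^L$. Then
\begin{equation}
\Big|F'(t)-\sum_i\ln c_i\Big|\le2dL\qquad(t\in E),
\label{ell}
\end{equation}
and for $m\ge2$,
\begin{equation}
\fbox{$\displaystyle |\Psi(m)|\le\frac{2dL}{m}\,(e^d-1)^{m-1}.$}
\label{main1}
\end{equation}
If $d\le\ln2$, that is $r\le1/3$, then
$\sum_{m>N}|\Psi(m)|\le2dL\,\kappa^N/\sqrt N$ for all $N\ge1$.
\end{proposition}

For complex $t$, the weights in (\ref{dil}) have total modulus
$(|t|+|1-t|)^L$, which is exponentially large. The next lemma removes this
growth.

\begin{lemma}
If $f$ is holomorphic in the unit disc and $t\in E$, then $(1-t)f(0)+tf(r)$
lies in the closed convex hull of the values of $f$.
\end{lemma}

For the proof, consider the real function
\begin{equation}
k(\vartheta)=1+2\,\Real\frac{t\,re^{-i\vartheta}}{1-re^{-i\vartheta}} .
\end{equation}
Its mean is $1$, and the mean of $e^{in\vartheta}k(\vartheta)$ is $tr^n$ for
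$n\ge1$. Hence, for $0<\rho<1$,
\begin{equation}
(1-t)f(0)+tf(\rho r)=\int_0^{2\pi}f(\rho e^{i\vartheta})\,k(\vartheta)\,
\frac{d\vartheta}{2\pi}.
\end{equation}
The point $re^{-i\vartheta}/(1-re^{-i\vartheta})$ describes a circle of centre
$r^2/(1-r^2)$ and radius $r/(1-r^2)$. Therefore
\begin{equation}
\min k=\frac{1-r^2+2r^2\Real t-2r|t|}{1-r^2}
=\frac{(1-r|t|)^2-r^2|1-t|^2}{1-r^2},
\end{equation}
which is non-negative for $t\in E$. So $k$ is a probability density, and the
lemma follows on letting $\rho\to1$.

To prove the proposition, fix $i$ and define
\begin{equation}
\ell_i=\int_0^1\frac{\partial_iP}{P}\,dx_i .
\end{equation}
This is a holomorphic function of the other variables, on $D^{L-1}$. At the
corner representing $A\subseteq\LL\setminus i$ it equals
$\ln(Z_{A\cup i}/Z_A)-\ln c_i$.

With the other variables fixed, $P$ is either constant in $x_i$, so that
$\ell_i=0$, or proportional to $x_i-\zeta$ with $\zeta\notin D$. In the second
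case, Koebe's one-quarter theorem gives
$|\varphi(u)-\zeta|\ge\frac14(1-|u|^2)|\varphi'(u)|$. Moving the path of
integration to $\varphi([0,r])$, one finds
\begin{equation}
|\ell_i|=\left|\int_0^r\frac{\varphi'(u)\,du}{\varphi(u)-\zeta}\right|
\le\int_0^r\frac{4\,du}{1-u^2}=2d .
\end{equation}

Now substitute $x_j=\varphi(u_j)$ in $\ell_i$, and apply Lemma~1 to the
variables $u_j$ one after another. Each step leaves a holomorphic function of
the remaining variables, still bounded by $2d$. The final result is the
derivative of (\ref{dil}) with respect to $t_i$, less $\ln c_i$. Thus
\begin{equation}
\Big|\sum_{S\ni i}\psi(S)\,t^{S\setminus i}-\ln c_i\Big|\le2d
\qquad(\mbox{all }t_j\in E).
\end{equation}
Putting all $t_j=t$ and summing over $i$ gives (\ref{ell}).

The circle $|t|=1/\kappa$ lies in $E$, since $1+2/\kappa=1/r$. Parseval's
identity on this circle yields
\begin{equation}
\sum_{m\ge2}m^2\,\Psi(m)^2\,\kappa^{-2(m-1)}\le(2dL)^2 ,
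\end{equation}
which contains (\ref{main1}). The tail estimate follows by the Cauchy--Schwarz
inequality and $\sum_{m>N}m^{-2}\le1/N$. This completes the proof. The number
$1/3$ arises much as in Bohr's theorem on power series~\cite{Bohr}.

\subsection{Optimality}

For every $d$, the rate $\kappa$ in (\ref{main1}) is attained. Take $L$ states
that exclude one another, with $Z_A=1+\kappa|A|/L$. Then
$P=1+(\kappa/L)\sum_ix_i$ has no zeros when all $x_i$ lie in the half-plane
$\Real x>-1/\kappa$. The hyperbolic distance from $0$ to $1$ in this
half-plane is $\ln(1+\kappa)=d$.

For $|S|=m$, $\psi(S)$ is the $m$-th finite difference of
$j\mapsto\ln(L/\kappa+j)$ at $j=0$. By the mean value theorem,
\begin{equation}
\Psi(m)=(-1)^{m-1}\binom Lm\frac{(m-1)!}{(L/\kappa+\xi)^m},\qquad 0<\xi<m.
\end{equation}
For $L=m^2$ and $m\ge2$ it follows that
\begin{equation}
|\Psi(m)|\ge\frac{\kappa^m}{m}\left(\frac{1-1/m}{1+\kappa/m}\right)^m
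\ge\frac{e^{-\kappa}\kappa^m}{4m}.
\label{lower}
\end{equation}

To obtain a single infinite system, take independent blocks of this kind, with
a limiting fraction $1/[n(n+1)]$ of the states in blocks of size $n$. The
zero-free half-plane is unchanged. The blocks contribute additively to
$\Psi(m)$, all with the sign $(-1)^{m-1}$. In the limit, $|\Psi(m)|/L$ is
therefore at least $e^{-\kappa}\kappa^m/[4m^5(m^2+1)]$. So the series diverges
for this system whenever $d>\ln2$.

\subsection{Resummation}

The bound (\ref{ell}) holds on the whole ellipse, which contains $[0,1]$ in
its interior for every finite $d$. By the Riemann mapping theorem there are
$R>1$ and a holomorphic map $\theta$ from $|u|<R$ into $E$, with $\theta(0)=0$
and $\theta(1)=1$. Let $w_{N,m}$ be the sum of the Taylor coefficients of
$\theta(u)^m$ up to order $N$. Under the hypothesis of Proposition~1,
\begin{equation}
\Big|\Psi-\Psi(1)-\sum_{m=2}^Nw_{N,m}\Psi(m)\Big|
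\le\frac{4dL}{r}\,\frac{R^{-N}}{R-1}.
\label{resum}
\end{equation}
The weights depend on the model only through $r$.

For the proof, put $F_2(t)=F(t)-t\Psi(1)$. By (\ref{ell}), $|F_2'|\le4dL$ on
the convex set $E$, and so $|F_2|\le4dL/r$ there. The $n$-th Taylor
coefficient of $F_2(\theta(u))$ is then at most $(4dL/r)R^{-n}$ in modulus.
The quantity estimated in (\ref{resum}) is the sum of these coefficients over
$n>N$.

Euler's transformation, which is used in numerical linked-cluster work, is the
choice $\theta(u)=u/(1+q-qu)$ with $q>0$. It maps the closed unit disc onto
the disc with diameter $[-1/(1+2q),1]$, on which
$|t|+|1-t|\le\sqrt2+2/(1+2q)$. So for $r<1/\sqrt2$ and $q$ large enough,
Euler summation satisfies (\ref{resum}) with some $R>1$.

Finally, suppose that $F(t)/L$ has a limit for $0<t<1$ as $L\to\infty$, with
$D$ fixed. By (\ref{ell}) and Vitali's theorem, this quenched pressure is
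analytic in the concentration $t$ throughout the interior of $E$.

\section{The probability expansion}

\subsection{The criterion}

Consider now a classical lattice gas, with activities $z_i\ge0$ and an
arbitrary pair potential $v_{ij}=v_{ji}\in(-\infty,\infty]$:
\begin{equation}
Z_A=\sum_{B\subseteq A}z^B\prod_{\{i,j\}\subseteq B}e^{-\beta v_{ij}} .
\end{equation}
With $v^-=\max(-v,0)$, define
\begin{equation}
p_j=\frac{z_j}{1+z_j},\qquad
\bar z_j=z_j\exp\Big(\beta\sum_{k\ne j}v_{jk}^-\Big),\qquad
\bar p_j=\frac{\bar z_j}{1+\bar z_j},\qquad
\gamma_{ij}=1-e^{-\beta|v_{ij}|}.
\end{equation}
Thus $\bar p_j$ is the occupation probability of $j$ in the most favourable
surroundings. For repulsive potentials $\bar p_j=p_j$, and $-\gamma_{ij}$ is
Mayer's bond, the classical value of Sunko's subtracted matrix element.

\begin{proposition}
Suppose that, for some $\eta>0$,
\begin{equation}
\fbox{$\displaystyle\max_i\sum_{j\ne i}\bar p_j\gamma_{ij}\le\eta\le\frac1e.$}
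\label{main2}
\end{equation}
Then, with $\tau=1/(e\eta)\ge1$, for every $i$,
\begin{equation}
\sum_{S\ni i,\ |S|\ge2}\tau^{|S|-1}|\psi(S)|\le(e-1)\,p_i .
\label{abs}
\end{equation}
In particular, $\sum_{m>N}m|\Psi(m)|\le(e-1)(e\eta)^N\sum_ip_i$ for $N\ge1$.
\end{proposition}

The convergence is absolute, cluster by cluster. If $\sum_j\gamma_{ij}\le1/e$
for all $i$, it holds at every activity.

For comparison, take a homogeneous repulsive gas, with $p_j=p$ and
$\sum_j\gamma_{ij}=C>0$. Neumann's polymer criterion~\cite{Neumann}, with a
constant auxiliary parameter $\alpha>0$, requires
\begin{equation}
p\Big[(1+\alpha)\prod_j(1+\gamma_{ij}\alpha)-\alpha\Big]\le\alpha .
\label{neu}
\end{equation}
Since $1+\gamma\alpha\ge(1+\alpha)^\gamma$, this forces
$1+1/p\ge(1+\alpha)^{C+1}/\alpha\ge(C+1)^{C+1}/C^C$. Jensen's inequality for
the convex function $y\mapsto\ln(C+e^y)$ gives
\begin{equation}
\frac{(C+1)^{C+1}}{C^C}=e\,\exp\int_0^1\ln(C+u)\,du>eC+1 .
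\label{ident}
\end{equation}
So (\ref{neu}) implies $pC<1/e$, and is strictly contained in (\ref{main2}).
For many weak bonds and $p\to1$, it allows only
$C\le\max_\alpha\alpha^{-1}\ln[2\alpha/(1+\alpha)]\approx0.145$.

\subsection{A one-site inequality}

For a function $f(s)$, let $[f]$ be the sum of the moduli of its Taylor
coefficients at $s=0$. Put $\Lambda_p(s)=\ln(1+p(e^s-1))$. For $0\le p\le1$
this is holomorphic in $|s|<\pi$.

\begin{lemma}
For $0\le p\le1$, $[\Lambda_p]\le(e-1)p$. If moreover $p=y/(1+y)$,
$0\le\gamma\le1$ and $\gamma p\le1/e$, then the function
\[
Q(s)=\ln(1+ye^s)-\ln(1+(1-\gamma)ye^s)
\]
satisfies $[Q]\le e\gamma p$.
\end{lemma}

Both statements follow from an estimate of
\begin{equation}
G_u(s)=\partial_u\Lambda_u(s)=\frac{e^s-1}{1+u(e^s-1)}=\sum_{k\ge1}a_ks^k .
\end{equation}
With $b=1-2u$ and $\sigma=u(1-u)=(1-b^2)/4$, the estimate is
\begin{equation}
[G_u]\le e-1-\tfrac{19}{10}\,\sigma\qquad(0\le u\le1).
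\label{G}
\end{equation}

To prove it, note that $G_u'=1+bG_u-\sigma G_u^2$. Hence $a_1=1$ and
\begin{equation}
(k+1)a_{k+1}=ba_k-\sigma(G_u^2)_k\qquad(k\ge1),
\label{ric}
\end{equation}
where $(G_u^2)_k$ is the coefficient of $s^k$. The next four coefficients are
\[
a_2=\frac b2,\quad a_3=\frac{1-6\sigma}{6},\quad
a_4=\frac{b(3b^2-2)}{24},\quad a_5=\frac{1-30\sigma(1-4\sigma)}{120}.
\]
Since $|b|\le1$ and $0\le\sigma(1-4\sigma)\le1/16$, one has $|a_k|\le1/k!$ for
$k\le5$. Also
\begin{equation}
|a_2|+|a_3|\le\tfrac23-2\sigma .
\label{gain}
\end{equation}
By symmetry it suffices to check this for $u\le1/2$. If $\sigma\le1/6$, it
reduces to $u\ge\sigma$. Otherwise it reduces to $(1-3u)^2\ge0$.

For the higher coefficients, let $\epsilon_k=\max(|a_k|-1/k!,0)$ and
$T_n=\sum_{k\le n}\epsilon_k$, so that $T_5=0$. Equation (\ref{ric}) gives
$6\epsilon_{k+1}\le\epsilon_k+\sigma|(G_u^2)_k|$ for $k\ge5$. Up to order $n$,
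$G_u$ is majorized by $e^s-1+\sum_{k\le n}\epsilon_ks^k$, whose square begins
with $s^2+s^3+\frac7{12}s^4$. Summing over $5\le k\le n$, one finds
\begin{equation}
6T_{n+1}\le T_n+\sigma\Big[(e-1+T_n)^2-\frac{31}{12}\Big].
\end{equation}
If $T_n\le\sigma/10\le1/40$, the bracket is less than $1/2$, and so
$T_{n+1}\le\sigma/10$. By induction this holds for all $n$. Together with
(\ref{gain}), it proves (\ref{G}).

The first statement of the lemma follows from $\Lambda_p=\int_0^pG_u\,du$. For
the second, put $w=\gamma p$ and $p'=(p-w)/(1-w)$. Then
\begin{equation}
Q=-\ln(1-w)+\int_{p'}^pG_u\,du,\qquad 0\le p-p'\le w .
\end{equation}
The right side of (\ref{G}) is positive, convex in $u$, and symmetric about
$u=1/2$. Its integral over a subinterval of $[0,1]$ of length at most $w$ is
therefore at most its integral over $[0,w]$. Thus
\begin{equation}
[Q]\le ew+w^2\left[\frac{-\ln(1-w)-w}{w^2}
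-\frac{19}{10}\Big(\frac12-\frac w3\Big)\right].
\end{equation}
The bracket increases with $w$. At $w=1/e$ it is less than $0.68-0.71<0$, and
the lemma is proved.

\subsection{The recursion}

Let $x_i(A)$ be $1$ if $i\in A$, and $0$ otherwise. Any function $f(A)$ of
subsets has a unique expansion $f=\sum_S\hat f(S)x^S$, and for $f=\ln Z_A$ the
coefficients are the $\psi(S)$. Define
\begin{equation}
\|f\|=\sum_S\tau^{|S|}|\hat f(S)| .
\end{equation}
Because $x^Sx^{S'}=x^{S\cup S'}$ and $\tau\ge1$, this norm satisfies
$\|fg\|\le\|f\|\,\|g\|$. Also $|f(A)|\le\|f\|$. It follows that
$\|Q(f)\|\le[Q]$ whenever $\|f\|\le1$, and likewise for $\Lambda_p$.

For $V\subseteq\LL$ and activities $y_j\ge0$, let $Z^{V,y}(A)$ be the
partition function on $A\cap V$. Call $y$ admissible for $V$ if
\begin{equation}
y_j\exp\Big(\beta\sum_{k\in V\setminus j}v_{jk}^-\Big)\le\bar z_j
\qquad(j\in V).
\end{equation}
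Fix $i\in V$ and put $y_j'=y_je^{-\beta v_{ij}}$. Separating the
configurations in which $i$ is occupied gives
\begin{equation}
Z^{V,y}=Z^{V\setminus i,y}\,(1+x_iy_ie^{s_i}),\qquad
s_i=\ln Z^{V\setminus i,y'}-\ln Z^{V\setminus i,y}.
\label{rec}
\end{equation}
The function $s_i$ depends on neither $x_i$ nor $y_i$.

The claim is that $\|s_i\|\le1$ for every $V$, every admissible $y$, and every
$i\in V$. For $|V|=1$, $s_i=0$. For larger $V$, pass from $y$ to $y'$ by
changing one activity at a time. Each intermediate choice is admissible for
$V\setminus i$, because $y_j$ is multiplied by at most $e^{\beta v_{ij}^-}$,
and this factor has left the admissibility condition.

Apply (\ref{rec}) to the site $j$ of the intermediate system. The change of
$y_j$ then contributes to $s_i$ the amount
\begin{equation}
x_j\big[\ln(1+y_j'e^{s_j})-\ln(1+y_je^{s_j})\big]=\pm\,x_jQ(s_j).
\end{equation}
Here $\|s_j\|\le1$ by induction on $|V|$, and $Q$ is the function of Lemma~2,
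with $\gamma=\gamma_{ij}$ and $y=\max(y_j,y_j')\le\bar z_j$. The lemma applies
because $\gamma_{ij}\bar p_j\le1/e$. Since $\|x_j\|=\tau$,
\begin{equation}
\|s_i\|\le\tau e\sum_j\bar p_j\gamma_{ij}\le1,
\label{close}
\end{equation}
which proves the claim.

Finally take $V=\LL$ and $y_j=z_j$. The logarithm of (\ref{rec}) reads
\begin{equation}
\sum_{S\ni i}\psi(S)x^S=x_i\big[\ln(1+z_i)+\Lambda_{p_i}(s_i)\big].
\label{root}
\end{equation}
As $s_i$ vanishes at $A=\emptyset$ and does not depend on $x_i$, the left side
of (\ref{abs}) equals $\|\Lambda_{p_i}(s_i)\|$. This is at most $(e-1)p_i$ by
Lemma~2, and Proposition~2 is proved.

\subsection{Optimality}

The constant $1/e$ cannot be increased. Fix $\eta>1/e$, a common activity $z$,
and $C=\eta/p$. Let $\beta v_{ij}=C/L$ for all pairs, so that
$\sum_jp\gamma_{ij}\le\eta$. It will be shown that, for small enough $z$, the
numbers $\Psi(m)/L$ are not bounded uniformly in $m$ and $L$.

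For $|A|=M$ one has $Z_A=\sum_N\binom MNz^Ne^{-CN(N-1)/2L}$. By Stirling's
formula and the law of large numbers, $F(t)/L$ tends, for $0<t<1$, to
\begin{equation}
f(t)=\max_{0\le\rho\le t}\Big[t\,\mathcal{S}(\rho/t)+\rho\ln z
-\tfrac12C\rho^2\Big],
\end{equation}
where $\mathcal{S}(u)=-u\ln u-(1-u)\ln(1-u)$. With $s=C\rho$ at the maximum,
\begin{equation}
t=t(s)=\frac{s\,(z+e^s)}{\eta\,(1+z)},\qquad e^{f'(t(s))}=1+ze^{-s}.
\label{mf}
\end{equation}
Let $s_*$ be the negative zero of $t'(s)$ nearest to the origin. As $z\to0$,
$s_*\to-1$ and $t(s_*)\to-1/(e\eta)$. For small $z$, therefore, $t(s)$ maps
$[s_*,0]$ into $(-1,0]$.

If the $\Psi(m)/L$ were bounded, Vitali's theorem would make $f$ holomorphic
in $|t|<1$. The second identity in (\ref{mf}) would then extend to a
neighbourhood of $[s_*,0]$. Differentiating it at $s_*$ would give
$0=-ze^{-s_*}$, a contradiction.

\section{Examples}

\subsection{Free fermions}

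Let $h$ be any one-particle Hamiltonian. Suppose that the spectrum of
$K=e^{-\beta h}$ lies in $[k_-,k_+]$, with $0<k_-<k_+$. The $U_B$ are the
principal minors of $K$, so $Z_A$ is the principal minor of $1+zK$ on $A$.

Choose $c_i=c=1+z(k_++k_-)/2$, and write $1+zK=c(1+W)$. Then
$P(x)=\det(1+XW)$ with $X=\mathrm{diag}(x_i)$, since both sides are affine in
each $x_i$ and agree at the corners. The operator norm of $W$ is at most
$r=z(k_+-k_-)/2c$, so $D$ may be taken as the disc $|x|<1/r$. In terms of the
Fermi functions $p_\pm=zk_\pm/(1+zk_\pm)$ at the band edges,
\begin{equation}
\kappa=\frac{z(k_+-k_-)}{1+zk_-}=\frac{p_+-p_-}{1-p_+}.
\label{free}
\end{equation}
Kubo's series thus converges, in every one-particle basis, when
$2p_+-p_-\le1$. This holds at all fillings if $\beta$ times the bandwidth is
at most $\ln2$. The activity series, by comparison, requires $p_+\le1/2$ when
$k_+$ is an eigenvalue. At every temperature and filling, (\ref{resum})
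applies.

No better condition in terms of $p_\pm$ exists. Take
$K_{ij}=k_-\delta_{ij}+(k_+-k_-)/L$. Then
$Z_A=(1+zk_-)^{|A|}(1+\kappa|A|/L)$, which has the same $\psi(S)$, for
$|S|\ge2$, as the example leading to (\ref{lower}).

\subsection{An interacting quantum gas}

Consider hard-core bosons on any graph, with
\begin{equation}
H=\sum_{i<j}\big[J_{ij}(n_i-n_j)^2-I_{ij}(b_i^\dagger b_j+b_j^\dagger b_i)
\big],\qquad J_{ij}\ge|I_{ij}|.
\end{equation}
This is the anisotropic Heisenberg ferromagnet. On an open chain with
nearest-neighbour couplings it also describes attracting spinless fermions.

By the theorem of Suzuki and Fisher~\cite{SF}, in the form stated
in~\cite{Wong}, the polynomial
$\sum_{A,B}\langle A|e^{-\beta H}|B\rangle u^Av^B$ has no zeros when all
$|u_i|,|v_i|<1$. Asano contraction~\cite{Asano} of each pair $(u_i,v_i)$ keeps
only the terms with $A=B$, and preserves this property. So for $z<1$ one may
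take $c_i=1$, $D=\{|x|<1/z\}$ and $r=z$.

At every temperature, Kubo's series therefore converges for $z\le1/3$. It is
Euler summable for $z<1/\sqrt2$, and summable by (\ref{resum}) for all $z<1$,
that is, up to the Lee--Yang circle.

\subsection{The hard-core gas}

Let $v_{ij}=\infty$ on the edges of a graph of maximum degree $\Delta\ge3$,
and $v_{ij}=0$ otherwise. Zeros of the partition functions of such graphs
accumulate at $z=-R_\Delta$, where
$R_\Delta=(\Delta-1)^{\Delta-1}/\Delta^\Delta$~\cite{Shearer,SS}. So for
$z>R_\Delta$ there are graphs on which the activity series diverges. The same
zeros accumulate at $|p|=R_\Delta/(1-R_\Delta)$. For
$z>R_\Delta/(1-2R_\Delta)$, there are thus graphs on which the power series in
$p$ diverges, and with it the absolute polymer series in $p$.

Kubo's series passes both limits, for every $\Delta$. In the recursion, a
neighbour of $i$ has at most $\Delta-1$ neighbours in $V\setminus i$. Suppose
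that $\tau=1/[ep(\Delta-1)]\ge1$. The induction leading to (\ref{close}) then
shows that $\|s_i\|$ is at most $1/(\Delta-1)$ times the number of neighbours
of $i$ in $V$. In (\ref{root}) one has $\|s_i\|\le3/2<\pi$, so
$\|\Lambda_p(s_i)\|$ is bounded independently of the graph. Absolute
convergence follows for
\begin{equation}
z\le\frac1{e(\Delta-1)-1}.
\end{equation}
This bound exceeds $R_\Delta/(1-2R_\Delta)$, by (\ref{ident}) with
$C=\Delta-1$.

For small $\Delta$ it is better to iterate the occupation probabilities
$q_i=x_ize^{s_i}/(1+ze^{s_i})$ themselves. Removing the neighbours $j$ of $i$
one at a time gives $e^{s_i}=\prod_j(1-q_j)$, each $q_j$ being taken in the
system that remains. With $Y=1-e^{s_i}$,
\begin{equation}
q_i=x_i\Big[p-p(1-p)\frac{Y}{1-pY}\Big],\qquad
\Lambda_p(s_i)=\ln(1-pY).
\end{equation}
Take $\tau=1$, and suppose that some $a>0$, with $y=(1+a)^{\Delta-1}-1$,
satisfies
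\begin{equation}
p\big[(1+a)^\Delta-1\big]<1,\qquad p+\frac{p(1-p)y}{1-py}<a .
\label{small}
\end{equation}
By induction, $\|q_j\|\le a$ for every site with at most $\Delta-1$ remaining
neighbours. Then $p\|Y\|<1$ in (\ref{root}), with a margin independent of the
graph. The inequalities are strict, so the argument also works for some
$\tau>1$, and the convergence is exponential.

Condition (\ref{small}) holds for $\Delta=3$, $a=0.5$, $p\le0.213$, and for
$\Delta=4$, $a=0.35$, $p\le0.1358$. The ranges of $z$ compare as follows.
\begin{center}
\begin{tabular}{cccc}
$\Delta$ & limit of series in $z$ & limit of series in $p$ &
Kubo's series, at least\\ \hline
3 & $4/27\approx0.148$ & $4/19\approx0.211$ & $0.27$\\
4 & $27/256\approx0.105$ & $27/202\approx0.134$ & $0.157$
\end{tabular}
\end{center}
The last entry also exceeds Todo's numerical value~\cite{Todo}, $0.1193$, for
the radius of the activity series on the square lattice itself.

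Resummation goes much further. Let
$z<z_c=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$, the uniqueness threshold of
the regular tree. Peters and Regts~\cite{PR} proved that there is a
$\delta>0$, depending only on $z$ and $\Delta$, such that the partition
function does not vanish when every activity is within $\delta$ of $[0,z]$.
This is the hypothesis of Proposition~1. Hence (\ref{resum}) holds for all
$z<z_c$, and the pressure of the site-diluted gas on such a lattice is
analytic in the concentration on all of $[0,1]$.

\section{Discussion}

Proposition~2 makes precise the suggestion of~\cite{Sunko} that probabilities
control Kubo's series. The controlling quantity is the probability weighted by
the bonds. It is not enough that the probabilities stay away from zero and
one: they do so in the free-fermion blocks of section~4.1, where the series
diverges for $\kappa>1$.

Proposition~1 says that any product domain free of zeros, connecting the empty
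state to the physical one, makes the series convergent or at least summable.
For a general interacting Hamiltonian, such a domain has to be supplied
separately.

Both constants are optimal over the classes of systems stated. The examples
that prove this have long-range couplings, and a particular lattice may do
better; the values in the table are only lower bounds for Kubo's series.
Proposition~2 concerns positive activities and pair potentials, whereas the
criteria of~\cite{NF,Neumann} also cover complex parameters and many-body
forces. No new region of uniqueness of the Gibbs state is claimed. What is
enlarged is the region in which the expansion over finite clusters is known to
give the grand potential.

\appendix

\section{The expansion for bosons}

For bosons, $Z_A$ is the trace over states in which only the levels in $A$ are
occupied. For free bosons with $zk_+<1$, it is the reciprocal of the principal
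minor of $1-zK$. Proposition~1 uses only the positivity of the $Z_A$ and
$Z_\emptyset=1$, so it can be applied to these minors, as in section~4.1. This
only reverses the sign of $\psi$. The result is again
$\kappa=(p_+-p_-)/(1-p_+)$, with the boson probabilities $p_\pm=zk_\pm$.

With interactions, the natural interpolation is
$P(x)=\mathrm{tr}\big[\prod_i(zx_i)^{n_i}e^{-\beta H}\big]$, which is not
affine in $x_i$. Suppose, more generally, that $P$ is any holomorphic function
without zeros on $D^L$, which is positive on $[0,1]^L$, equals $Z_A$ at the
corners, and obeys $|P|\le e^{\mathcal{B}L}$. Applying Lemma~1 to $\ln P$, one
variable at a time, gives $\Real F\le\mathcal{B}L$ on $E$. Since $F(0)=0$,
Carath\'eodory's coefficient inequality yields
\begin{equation}
|\Psi(m)|\le2\mathcal{B}L\,\kappa^m .
\end{equation}
The same inequality bounds the $n$-th coefficient of $F(\theta(u))$ by
$2\mathcal{B}LR^{-n}$. So the series converges for $d<\ln2$, and the resummed
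series converges exponentially for every finite $d$.

This form also covers linked-cluster expansions in which the Hamiltonian,
rather than the trace, is restricted to $A$. For free fermions take
$P(x)=\det(1+ze^{-\beta XhX})/(1+z)^L$, and let $D$ be the
$\delta$-neighbourhood of $[0,1]$, with $(2\delta+\delta^2)\beta\|h\|<\pi$,
where $\|h\|$ is the operator norm. Then $XhX$ is within $\pi/\beta$ of a
Hermitian matrix, so the imaginary parts of its eigenvalues are less than
$\pi/\beta$ in modulus, and $P\ne0$. One may take
$\mathcal{B}=\beta(1+\delta)^2\|h\|$. That expansion is therefore summable at
every positive temperature and every filling.

\end{document}
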